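\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tp}{\widetilde{\partial}}
\newcommand{\tpsi}{\widetilde{\psi}}

\title{A short proof of global low regularity existence\\ for radial nonlinear elastic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hidano and Zha that 3-D nonlinear elastic waves with the null condition exist globally for small radial data in weighted $H^3\times H^2$. The null condition turns the system into a scalar wave equation in five space dimensions, and one Morawetz multiplier controls that equation for all time. No decay in time is used, and the same proof works without the weight.\\
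\emph{keywords}: Elastic waves; null condition; low regularity; radial symmetry.
\end{abstract}

\section{Introduction}
The displacement $u(t,x)\in\R^3$ of a homogeneous, isotropic, hyperelastic body filling $\R^3$ obeys the quasilinear system
\begin{align}\label{elastic}
\partial_t^2u-c_2^2\Delta u-(c_1^2-c_2^2)\nabla\nabla\cdot u=F(\nabla u,\nabla^2u),\qquad 0<c_2<c_1,
\end{align}
whose nonlinearity is recalled in Section \ref{motion}. The classical local theory \cite{HKM} asks for data in $H^s\times H^{s-1}$ with $s>7/2$. John proved that small radial solutions can blow up \cite{John84} and that small smooth solutions exist almost globally \cite{John88}. Under a null condition they exist globally, by the work of Agemi \cite{Agemi} and Sideris \cite{Sideris}.

Radial symmetry lowers the regularity that is needed. See Klainerman and Machedon \cite{KM} for semilinear wave equations, and Zhou and Lei \cite{ZL} and Hidano, Wang and Yokoyama \cite{HWY} for quasilinear ones. For \eqref{elastic} with the null condition, Hidano and Zha \cite{HZ} obtained global solutions for small radial data in $H^3\times H^2$ with the weight $\langle x\rangle$; see also \cite{ZH}, which treats general systems. The argument of \cite{HZ} rests on decay in time. It combines null form estimates, Alinhac's ghost weight \cite{Alinhac}, the Klainerman--Sideris inequality \cite{KS} and a Keel--Smith--Sogge (KSS) estimate with a logarithmic loss. These are applied on three regions of space-time and followed by a dyadic summation in time.

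In this paper we prove the same theorem with a single linear estimate. We write $u=x\psi(t,r)$ and observe that, under the null condition, \eqref{elastic} with $c_1=1$ is exactly
\begin{align}\label{intro5}
\partial_t^2\psi-(1+\kappa\psi)\Delta\psi=\frac{\kappa}{2}|\nabla\psi|^2\qquad\text{in }\R^{1+5},
\end{align}
with a constant $\kappa$ and with the same Sobolev norms. In five dimensions the $H^2$ norm of $\partial\psi$ bounds $|\partial\psi|$ by a weight which is integrable in $r$. The primitive of this weight is a Morawetz multiplier, and it absorbs all the nonlinear terms uniformly in time. We also carry out the construction of the solution and the proof of uniqueness, for which \cite{HZ} refers to earlier papers. Apart from elementary inequalities, the only result we quote is classical local existence for smooth data.

The tools are known. The substitution $u=x\psi$ appears in \cite{John84,HZ}, and raising the dimension by two is familiar from equivariant wave maps \cite{STZ}. The multiplier method comes from \cite{Morawetz,Sterbenz,MS} and leads to estimates of the type introduced in \cite{KSS}. Its use at low regularity, with a weight singular at $r=0$, is due to \cite{HWY}. Closest to our treatment of \eqref{intro5} is the paper of Liu and Wang \cite{LW} on such equations in four dimensions, which also reports an earlier result in odd dimensions $n\geq5$. Wang \cite{Wang} proved small data global existence for these equations in $H^s_{\rm rad}(\R^n)$, $n\geq4$, $s>n/2$, using weighted Littlewood--Paley theory. Thus the global solvability of \eqref{intro5} itself is not new, although we use none of these results. Spatial decay also replaces time decay in the recent work of Zhang and Zhou \cite{ZZ} on nonradial scalar equations with $s>7/2$. Our contribution is the identification of the elastic problem with \eqref{intro5}, and the short complete proof that results from it.

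The rest of this section fixes notation, derives \eqref{intro5} and states the theorem. Section 2 contains the weighted Sobolev, bilinear and KSS estimates. The theorem is proved in Section 3.

\subsection{Notation}
In $\R^3$ and in $\R^5$ we write $r=|x|$, $\omega=x/r$, $\partial=(\partial_t,\nabla)$, $\Box=\partial_t^2-\Delta$ and $S=t\partial_t+r\partial_r$. By $|\nabla^jv|$ we mean the Euclidean norm of the tensor of $j$-th derivatives, and $\|v\|_{H^k}=\sum_{|\alpha|\leq k}\|\nabla^\alpha v\|_{L^2}$. A vector field on $\R^3$ is radial if it has the form $x\psi(r)$.

Fix $\sigma\in\{0,1\}$. The setting of \cite{HZ} is $\sigma=1$. For $a=(\alpha,l)$ put $Z^a=\nabla^\alpha S^l$ and $|a|=|\alpha|+l$, \emph{where always $l\leq\sigma$}. In either dimension let
\begin{align*}
E_k(u(t))=\frac12\sum_{|a|\leq k-1}\|\partial Z^au(t)\|_{L^2}^2 .
\end{align*}
The space $X^3(T)$ is the closure of $C^\infty([0,T);C_0^\infty(\R^3;\R^3))$ in the norm $\sup_{0\leq t<T}E_3^{1/2}(u(t))$, and $X^3_{\rm rad}(T)$ consists of its radial elements. Data $g=(u_0,u_1)$ are measured by
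\begin{align*}
D_k(g)=\sum_{|\alpha|\leq k-1}\Big(\|\langle x\rangle^\sigma\nabla^\alpha\nabla u_0\|_{L^2(\R^3)}+\|\langle x\rangle^\sigma\nabla^\alpha u_1\|_{L^2(\R^3)}\Big).
\end{align*}

On the strip $\Sigma_T=[0,T]\times\R^5$ we use
\begin{align*}
\mu(r)=r^{-1/2}(1+r)^{-1},\qquad \tp\phi=(\partial\phi,\phi/r),
\end{align*}
and the norms
\begin{align*}
\|\phi\|_k=\sum_{|a|\leq k-1}\Big(\sup_{0\leq t\leq T}\|\partial Z^a\phi(t)\|_{L^2}+\|\mu^{1/2}\tp Z^a\phi\|_{L^2(\Sigma_T)}\Big),\qquad
\|G\|_*=\|\mu^{-1/2}G\|_{L^2(\Sigma_T)}.
\end{align*}
Let $\cR$ be the set of smooth, compactly supported functions on $\Sigma_T$ that are radial in $x$, and let $\overline{\cR}$ be its completion in the norm $\sup_t\|\partial\phi(t)\|_{H^2}$. Constants $C$ never depend on $T$.

\subsection{The equations of motion}\label{motion}
We take the nonlinearity exactly as in \cite{HZ}. With $Q_{ij}(v,w)=\partial_iv\partial_jw-\partial_jv\partial_iw$ and summation over repeated indices,
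\begin{align}
F&=3d_1\nabla(\nabla\cdot u)^2+d_2\big(\nabla|\nabla\wedge u|^2-2\nabla\wedge(\nabla\cdot u\,\nabla\wedge u)\big)+Q,\label{F}\\
Q^i&=(2d_3+d_4)\big(Q_{ij}(\partial_ku^k,u^j)-Q_{jk}(\partial_iu^k,u^j)\big)\nonumber\\
&\quad+d_5\big(Q_{ij}(\partial_ju^k,u^k)+2Q_{jk}(\partial_ju^i,u^k)-Q_{jk}(\partial_ju^k,u^i)\big).\label{Q}
\end{align}
The null condition is $d_1=0$, and we assume it from now on. The initial condition is
\begin{align}\label{data}
(u,\partial_tu)|_{t=0}=g=(u_0,u_1).
\end{align}
Rescaling time leaves $S$ unchanged, so we may take $c_1=1$. Put $\kappa=4(2d_3+d_4+d_5)$.

Let $u=x\psi(t,r)$ and $\theta=\nabla\cdot u=3\psi+r\psi_r$. The matrix $A=\nabla u=\psi I+r\psi_r\,\omega\otimes\omega$ is symmetric. Hence $\nabla\wedge u=0$, $F=Q$, and
\begin{align}\label{lap}
\Delta u=\nabla\theta=x\Big(\psi_{rr}+\frac4r\psi_r\Big).
\end{align}
Set $B=\frac12\nabla|A|^2$. Since $\partial_i\partial_ju^k$ is symmetric in all three indices, the five null forms in \eqref{Q} are, in order, the $i$-th components of
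\begin{align*}
\theta\nabla\theta-A\nabla\theta,\qquad B-\theta\nabla\theta,\qquad B-A\nabla\theta,\qquad\theta\nabla\theta-B,\qquad0.
\end{align*}
Both brackets in \eqref{Q} therefore equal $2\theta\nabla\theta-A\nabla\theta-B$. The eigenvalues of $A$ are $\theta-2\psi$, in the direction $\omega$, and $\psi,\psi$. Thus
\begin{align*}
A\nabla\theta=(\theta-2\psi)\nabla\theta,\qquad B=(\theta-2\psi)\nabla(\theta-2\psi)+2\psi\nabla\psi .
\end{align*}
The terms $\theta\nabla\theta$ cancel, and we are left with
\begin{align}\label{Frad}
F=\frac\kappa4\big(4\psi\nabla\theta+2(\theta-3\psi)\nabla\psi\big)=\kappa x\Big(\psi\Big(\psi_{rr}+\frac4r\psi_r\Big)+\frac12\psi_r^2\Big).
\end{align}

Now regard $\psi$ as a radial function on $\R^5$, where $\Delta\psi=\psi_{rr}+4\psi_r/r$. By \eqref{lap} and \eqref{Frad}, the system \eqref{elastic} for $u=x\psi$ is equivalent to
\begin{align}\label{scalar}
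\Box\psi=N(\psi,\psi),\qquad\text{where}\quad N(\phi,\psi)=\kappa\Big(\phi\Delta\psi+\frac12\nabla\phi\cdot\nabla\psi\Big).
\end{align}
This is \eqref{intro5}. From here on, scalar functions live on $\R^5$.

\subsection{Global low regularity existence theorem}
\begin{thm}\label{main}
Let $d_1=0$ and $\sigma\in\{0,1\}$. There are $\varepsilon_0,C>0$ with the following property. If $g$ is radial and $D_3(g)\leq\varepsilon_0$, then the problem \eqref{elastic}, \eqref{F}--\eqref{data} has a global solution $u$ which, for every $T>0$, belongs to $X^3_{\rm rad}(T)$ and is the only solution in that space. Moreover,
\begin{align}\label{bound}
\sup_{t\geq0}E_3^{1/2}(u(t))\leq CD_3(g).
\end{align}
\end{thm}
\begin{rem}
The case $\sigma=1$ is Theorem 1.1 of \cite{HZ}, together with the uniform bound of Proposition 3.1 there. The case $\sigma=0$ needs no weight on the data. The field $S$ plays no active part below: it is carried along like a derivative, only because it occurs in the definition of $X^3(T)$.
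\end{rem}

\section{Preliminaries}
We first compare norms in three and five dimensions. We then prove a pointwise bound, and use it to estimate the form $N$ and the linear operator
\begin{align*}
L_h\phi=\Box\phi-N(h,\phi).
\end{align*}

\subsection{Change of dimension}
A radial field $u=x\psi$ is smooth on $\R^3$ if and only if $\psi$ is smooth on $\R^5$, since both statements say that $\psi$ extends to a smooth even function of $r$.
\begin{Lemma}\label{lift}
Let $\psi\in\cR$, $u=x\psi$ and $g=(u,\partial_tu)|_{t=0}$. Then
\begin{align}\label{iso}
\|\nabla^ju\|_{L^2(\R^3)}^2=\frac{3}{2\pi}\|\nabla^j\psi\|_{L^2(\R^5)}^2,\qquad j\geq0.
\end{align}
Moreover, $E_k(u(t))$ and $E_k(\psi(t))$ are comparable, and $E_k^{1/2}(\psi(0))\leq CD_k(g)$.
\end{Lemma}
\begin{proof}
In polar coordinates, $\int_{\R^3}x\phi\cdot x\psi=\frac3{2\pi}\int_{\R^5}\phi\psi$ for radial $\phi,\psi$. By \eqref{lap} the map $\psi\mapsto x\psi$ intertwines the two Laplacians. Since $\|\nabla^jv\|_{L^2}^2=\int v\cdot(-\Delta)^jv$, we obtain \eqref{iso}. The energies are comparable because $\partial_tu=x\partial_t\psi$ and $Su=x(S\psi+\psi)$. At $t=0$ we have $Su=x\cdot\nabla u_0$ and $\partial_tSu=u_1+x\cdot\nabla u_1$, which gives the last claim.
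\end{proof}

\subsection{Weighted Sobolev inequalities}
The following is a form of Strauss's radial lemma \cite{Strauss}.
\begin{Lemma}\label{sob}
For radial $v\in C_0^\infty(\R^5)$ and $j\geq0$,
\begin{align}\label{sob1}
|\nabla^jv|\leq Cr^{-3/2}\|\nabla^{j+1}v\|_{L^2},\qquad|\nabla^jv|\leq C\mu\|\nabla^{j+1}v\|_{H^1}.
\end{align}
Consequently, for $\phi\in\cR$ and $h\in\overline{\cR}$,
\begin{gather}
|Z^a\phi|\leq C\mu(1+r^{-1})\|\phi\|_{|a|+1},\qquad|Z^a\phi|\leq C\mu\|\phi\|_{|a|+2},\label{sob2}\\
|\partial h|\leq C\mu\|\partial h\|_{H^2},\qquad|h|\leq C(1+r)^{-1/2}\|\partial h\|_{H^2}.\label{sob3}
\end{gather}
\end{Lemma}
\begin{proof}
The functions $|\nabla^jv|$ are radial, and $|\nabla^jv|(r)\leq\int_r^\infty|\nabla^{j+1}v|(s)\,ds$. The Cauchy--Schwarz inequality with the weight $s^4$ gives the first bound in \eqref{sob1}. Inserting that bound, with $j+1$ in place of $j$, into the same integral gives $|\nabla^jv|\leq Cr^{-1/2}\|\nabla^{j+2}v\|_{L^2}$. As $\min(r^{-1/2},r^{-3/2})\leq2\mu$, the second bound follows.

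For \eqref{sob2}, take $v=S^l\phi(t)$ and note that $r^{-3/2}=\mu(1+r^{-1})$. For \eqref{sob3}, we may assume $h\in\cR$ by density. Apply \eqref{sob1} to $h$ and $\partial_th$, and then integrate $\partial_rh$ from $r$ to $\infty$.
\end{proof}

\subsection{Bilinear bound}
\begin{Lemma}\label{bil}
Let $\phi,\psi\in\cR$. If $p\geq|b|+1$, $q\geq|c|+2$ and $p+q\geq|b|+|c|+4$, then
\begin{align*}
\|N(Z^b\phi,Z^c\psi)\|_*\leq C\|\phi\|_p\|\psi\|_q .
\end{align*}
\end{Lemma}
\begin{proof}
Write $\Phi=Z^b\phi$ and $\Psi=Z^c\psi$. If $p\geq|b|+2$, we apply \eqref{sob2} to $\Phi$ and $\nabla\Phi$ and get
\begin{align*}
|N(\Phi,\Psi)|\leq C\mu\|\phi\|_p\big(|\nabla^2\Psi|+(1+r^{-1})|\nabla\Psi|\big).
\end{align*}
Otherwise $p=|b|+1$ and $q\geq|c|+3$. Then we apply \eqref{sob2} to $\Phi$ and $\nabla\Psi$ and get
\begin{align}\label{case2}
|N(\Phi,\Psi)|\leq C\mu\big(\|\phi\|_p(1+r^{-1})|\nabla^2\Psi|+\|\psi\|_q|\nabla\Phi|\big).
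\end{align}
In both cases, multiply by $\mu^{-1/2}$ and take the norm in $L^2(\Sigma_T)$.
\end{proof}

\subsection{KSS bound}
\begin{Lemma}\label{kss}
There is $\delta>0$ such that, if $h\in\overline{\cR}$ and $\sup_t\|\partial h(t)\|_{H^2}\leq\delta$, then every $\phi\in H^2(\Sigma_T)$ satisfies $\|\phi\|_1<\infty$ and
\begin{align}\label{kss1}
\|\phi\|_1\leq C\|\partial\phi(0)\|_{L^2}+C\|L_h\phi\|_* .
\end{align}
\end{Lemma}
\begin{proof}
Suppose first that $\phi$ is smooth with compact support; it need not be radial. Put $\gamma=\kappa h$ and $P\phi=\partial_t^2\phi-\nabla\cdot((1+\gamma)\nabla\phi)$, so that $L_h\phi=P\phi+\frac12\nabla\gamma\cdot\nabla\phi$. We use the multiplier
\begin{align*}
M\phi=f\phi_r+\frac{2f}{r}\phi,\qquad f(r)=2\arctan\sqrt r,\qquad f'=\mu .
\end{align*}
We have $r\mu\leq f\leq Cr^{1/2}(1+r)^{-1/2}$ and $-\mu'\geq\mu/(2r)$. Together with \eqref{sob3}, this gives
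\begin{align}\label{weights}
-\Delta\frac fr=-\frac{\mu'}{r}+\frac{2(f-r\mu)}{r^3}\geq\frac{\mu}{2r^2},\qquad|\partial\gamma|+\frac fr|\gamma|\leq C\delta\mu,\qquad|\gamma|\leq C\delta .
\end{align}
Since $\nabla\cdot(f\omega)=\mu+4f/r$, differentiation gives
\begin{align*}
\phi_tM\phi_t=\frac12\nabla\cdot(f\omega\phi_t^2)-\frac\mu2\phi_t^2,\qquad
\nabla\phi\cdot\nabla M\phi=\frac12\nabla\cdot(f\omega|\nabla\phi|^2)+\Gamma,
\end{align*}
where
\begin{align*}
\Gamma=\frac\mu2\phi_r^2+\Big(\frac fr-\frac\mu2\Big)\big(|\nabla\phi|^2-\phi_r^2\big)+\nabla\frac fr\cdot\nabla(\phi^2).
\end{align*}
Integrating by parts in $\R^5$, we obtain
\begin{align}
\int\phi_tP\phi&=\frac{de}{dt}-\frac12\int\gamma_t|\nabla\phi|^2,\qquad e=\frac12\int\big(\phi_t^2+(1+\gamma)|\nabla\phi|^2\big),\label{id1}\\
\int M\phi\,P\phi&=\frac d{dt}\int\phi_tM\phi+\int\Big(\frac\mu2\phi_t^2+\Gamma\Big)+\int\Big(\gamma\Gamma-\frac f2\gamma_r|\nabla\phi|^2\Big).\label{id2}
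\end{align}
No terms arise at $r=0$, because all fluxes are $O(r^{-3/2})$ there and spheres have area $O(r^4)$.

By $f\geq r\mu$ and the first inequality in \eqref{weights},
\begin{align*}
\int\Big(\frac\mu2\phi_t^2+\Gamma\Big)\geq\frac12\int\mu|\tp\phi|^2.
\end{align*}
Also $|M\phi|\leq C|\tp\phi|$ and $|\Gamma|\leq C(f/r)|\tp\phi|^2$. So by \eqref{weights} the last integrals in \eqref{id1} and \eqref{id2} are at most $C\delta\int\mu|\tp\phi|^2$ in absolute value. The same holds for the error made in replacing $P$ by $L_h$.

By Hardy's inequality we can fix an absolute constant $K$ such that $\mathcal E=Ke+\int\phi_tM\phi$ is comparable to $\|\partial\phi\|_{L^2}^2$ whenever $|\gamma|\leq1/2$. Add $K$ times \eqref{id1} to \eqref{id2}. For small $\delta$ we get
\begin{align*}
\frac{d\mathcal E}{dt}+\frac14\int\mu|\tp\phi|^2\leq C\int|L_h\phi||\tp\phi|,
\end{align*}
and therefore
\begin{align}\label{kss2}
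\|\phi\|_1^2\leq C\|\partial\phi(0)\|_{L^2}^2+C\iint_{\Sigma_T}|L_h\phi||\tp\phi| .
\end{align}
The right-hand side is continuous on $H^2(\Sigma_T)$, by Hardy's inequality and $\mu\leq1/r$. By density and Fatou's lemma, \eqref{kss2} holds for all $\phi\in H^2(\Sigma_T)$. The double integral is at most $\|L_h\phi\|_*\|\phi\|_1$, and \eqref{kss1} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}
The theorem will follow from estimates for smooth solutions. For radial data $g$ we denote by $\psi$ the solution of \eqref{scalar} such that $x\psi$ has data $g$.
\begin{proposition}\label{apriori}
There is $\varepsilon_1>0$ such that, for radial $g\in C_0^\infty$ with $D_3(g)\leq\varepsilon_1$, the solution $\psi$ is global, belongs to $\cR$ for every $T$, and satisfies
\begin{align}\label{ap1}
\|\psi\|_k\leq CD_k(g),\qquad k=3,4,5.
\end{align}
If $\widetilde g$ is another such pair of data, with solution $\tpsi$, then
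\begin{align}\label{ap2}
\|\psi-\tpsi\|_3\leq CD_3(g-\widetilde g)+CD_2(g-\widetilde g)D_4(\widetilde g).
\end{align}
\end{proposition}

\subsection{Energy estimates}
We prove Proposition \ref{apriori}. We use the classical local existence theorem \cite[Theorem 6.4.11]{Hormander} in the following form. For $C_0^\infty$ data with $\sup|\psi(0)|$ small, \eqref{scalar} has a unique smooth solution on a maximal interval $[0,T_*)$. If $|\psi|$ stays below a small constant depending only on $\kappa$, and the derivatives of $\psi$ of order at most two are bounded on $[0,T_*)\times\R^5$, then $T_*=\infty$. By uniqueness and finite speed of propagation, $\psi\in\cR$ for each $T<T_*$.

Note that $\Box S=(S+2)\Box$ and $(S+2)N(\phi,\psi)=N(S\phi,\psi)+N(\phi,S\psi)$. Hence $S$ obeys the same Leibniz rule in \eqref{scalar} as $\nabla$ does, and
\begin{align}\label{comm}
L_\psi Z^a\psi=\sum_{b+c=a,\ b\neq0}\binom abN(Z^b\psi,Z^c\psi).
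\end{align}
Let $3\leq k\leq5$ and $|a|\leq k-1$. If $|b|\leq2$, Lemma \ref{bil} applies with $(p,q)=(3,k)$. If $|b|\geq3$, then $|c|\leq1$ and it applies with $(p,q)=(k,3)$. So, as long as $\|\psi\|_3\leq\delta$, Lemmas \ref{lift} and \ref{kss} give
\begin{align*}
\|\psi\|_k\leq CD_k(g)+C\|\psi\|_3\|\psi\|_k .
\end{align*}
After decreasing $\delta$ we can absorb the last term. Thus $\|\psi\|_3\leq\delta$ implies \eqref{ap1}.

The norm $\|\psi\|_3$ is continuous in $T$, and it is at most $C\varepsilon_1$ for $T=0$. If $\varepsilon_1$ is small compared with $\delta$, a continuity argument proves \eqref{ap1} for all $T<T_*$. Then $|\psi|\leq C\varepsilon_1$ by \eqref{sob3}. The case $k=5$ and the embedding $H^3(\R^5)\subset L^\infty$ bound $\partial\psi$ and $\nabla\partial\psi$, and the equation bounds $\partial_t^2\psi$. Hence $T_*=\infty$.

The difference $z=\psi-\tpsi$ satisfies $L_\psi z=N(z,\tpsi)$, and so
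\begin{align*}
L_\psi Z^az=\sum_{b+c=a,\ b\neq0}\binom abN(Z^b\psi,Z^cz)+\sum_{b+c=a}\binom abN(Z^bz,Z^c\tpsi).
\end{align*}
Let $k\in\{2,3\}$ and $|a|\leq k-1$. We apply Lemma \ref{bil} with $(p,q)=(3,k)$ in the first sum, and with $(p,q)=(k,3)$ to the terms of the second sum with $|c|\leq1$. There remain the terms $N(z,Z^a\tpsi)$ with $|a|=2$, for which we take $(p,q)=(2,4)$. Lemma \ref{kss} and \eqref{ap1} yield
\begin{align*}
\|z\|_2&\leq CD_2(g-\widetilde g)+C\varepsilon_1\|z\|_2,\\
\|z\|_3&\leq CD_3(g-\widetilde g)+C\varepsilon_1\|z\|_3+C\|z\|_2D_4(\widetilde g).
\end{align*}
For small $\varepsilon_1$ these two inequalities give \eqref{ap2}.\qed

\subsection{Conclusion of the proof}
\noindent\textbf{Existence.} We use the approximation argument of Bona and Smith \cite{BS}. Let $g$ be radial with $D_3(g)\leq\varepsilon_0\leq\varepsilon_1/2$. We claim that there are radial $g^m\in C_0^\infty$ such that, as $m\to\infty$,
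\begin{align}\label{approx}
D_3(g^m-g)\to0,\qquad mD_2(g^m-g)\to0,\qquad D_4(g^m)\leq Cm.
\end{align}
Take a radial $\rho\in C_0^\infty(\R^3)$ with integral one, and let $\rho_m=m^3\rho(m\,\cdot)$. The pair $\rho_m*g$ is radial and has the first and third properties. The second follows from the continuity of translations in $L^2(\langle x\rangle^{2\sigma}dx)$, since $\int y\rho(y)\,dy=0$ gives
\begin{align*}
m(\rho_m*G-G)(x)=-\int_0^1\!\!\int\rho(y)\,y\cdot\big(\nabla G(x-sy/m)-\nabla G(x)\big)\,dy\,ds .
\end{align*}
Now let $g^m=\chi(x/R)\,\rho_m*g$, where $\chi\in C_0^\infty$ is radial and equal to one near the origin. Every radial field $v$ satisfies $|v|\leq r|\nabla v|$, because $|v|/r$ is the modulus of an eigenvalue of $\nabla v$. Hence $D_4(g^m-\rho_m*g)\to0$ as $R\to\infty$. Choosing $R$ so that this quantity is at most $m^{-2}$, we obtain \eqref{approx}.

For large $m$, Proposition \ref{apriori} provides global solutions $\psi^m$ corresponding to $g^m$. For $n\geq m$, \eqref{ap2} and \eqref{approx} give
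\begin{align*}
\|\psi^n-\psi^m\|_3\leq CD_3(g^n-g^m)+CnD_2(g^n-g)+CmD_2(g^m-g),
\end{align*}
which tends to zero as $m\to\infty$, uniformly in $T$. So $\psi^m$ converges to some $\psi$ with $\|\psi\|_3\leq CD_3(g)$. By Lemma \ref{lift}, the smooth solutions $u^m=x\psi^m$ of \eqref{elastic} converge to $u=x\psi$ in $X^3_{\rm rad}(T)$ for every $T$, and \eqref{bound} holds. Since $H^2(\R^3)\subset L^\infty$, the nonlinear terms converge in $C([0,T];L^2)$. Therefore $u$ solves \eqref{elastic} with data $g$.

\medskip
\noindent\textbf{Uniqueness.} Let $\widetilde u=x\tpsi\in X^3_{\rm rad}(T)$ be any solution with data $g$. The smooth fields that approximate $\widetilde u$ can be made radial by averaging over rotations. By \eqref{iso}, $\tpsi\in\overline{\cR}$ on every shorter time interval, and in particular $\partial\tpsi$ is continuous in time with values in $H^2$. Equation \eqref{elastic} shows that $\partial_t^2\widetilde u$ is continuous with values in $L^2$, and by \eqref{iso} so is $\partial_t^2\tpsi$. The computation in Section \ref{motion} is pointwise in $r>0$, so $\tpsi$ solves \eqref{scalar}. The same statements hold for $\psi$.

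Suppose that $\partial\tpsi=\partial\psi$ on $[0,t_0]$ for some $t_0\in[0,T)$; this is true for $t_0=0$. If $\varepsilon_0$ is small, then $\|\partial\psi(t)\|_{H^2}\leq\delta/2$ for all $t$. By continuity, $\|\partial\tpsi(t)\|_{H^2}\leq\delta$ on $[0,t_1]$ for some $t_1\in(t_0,T)$. The difference $z=\tpsi-\psi$ has zero data, belongs to $H^2(\Sigma_{t_1})$ and satisfies $L_{\tpsi}z=N(z,\psi)$. The bound \eqref{case2} with $b=c=0$ and $(p,q)=(1,3)$ holds for $z$ and $\psi$, because \eqref{sob1} extends by density. So Lemma \ref{kss} on $\Sigma_{t_1}$ gives
\begin{align*}
\|z\|_1\leq C\|N(z,\psi)\|_*\leq C\|z\|_1\|\psi\|_3\leq C\varepsilon_0\|z\|_1,\qquad\|z\|_1<\infty .
\end{align*}
For small $\varepsilon_0$ this forces $z=0$ on $[0,t_1]$. The set of such $t_0$ is thus open and closed in $[0,T)$, and $\widetilde u=u$. Theorem \ref{main} is proved.\qed

\end{document}
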